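\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\retr}{\operatorname{Re}\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
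\theoremstyle{definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{Conformal holonomy, symmetric spaces, and a single null vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alt, Di Scala and Leistner studied whether isotropy groups of symmetric spaces occur as conformal holonomy groups. We give a short proof of their non-existence theorems, in a stronger form, by testing the first Bianchi identity at one complex null vector. Conformal holonomy in $\SO(2,1)\subset\SO(3,2)$, $\PSU(2,1)\subset\SO(4,4)$ or $\PSp(2,1)\subset\SO(6,8)$ forces local conformal flatness. So does holonomy in any real form of an irreducible compact linear group that is not transitive on the sphere. This yields their theorem in odd dimensions without analyticity and without the ambient metric. We also recover their canonical Einstein and nearly para-K\"ahler metrics, and show that, contrary to what they state, these do not lie in the conformal class.
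\end{abstract}

\maketitle

\section{Introduction and statement of results}

A conformal manifold $(M,[g])$ of signature $(p,q)$ and dimension $n=p+q\ge3$ carries a canonical connection on a vector bundle of rank $n+2$, the tractor connection. Its restricted holonomy group, a subgroup of $\SO(p+1,q+1)$, is called the \emph{conformal holonomy} of $(M,[g])$. Throughout, $M$ is connected and all data are smooth.

Isotropy groups of symmetric spaces form a large class of metric holonomy groups, so one would like to know which of them are conformal holonomy groups. The first case arose in the study of irreducible conformal holonomy in Lorentzian signature \cite{DL}. Alt, Di Scala and Leistner \cite{ADL} considered the symmetric spaces
\[
\SL_3\R/\SO(2,1),\qquad \SL_3\C/\SU(2,1),\qquad \SL_3\Q/\Sp(2,1).
\]
They showed that holonomy in the first isotropy group implies conformal flatness \cite[Theorem 2]{ADL}. For the other two groups, their Theorems 3 and 4 state that the holonomy becomes a proper subgroup on an open dense subset. Their arguments rest on the curved orbit decomposition of \cite{CGH}, normal forms for the orbits, and connections with skew symmetric torsion. We prove one statement for all three groups.

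\begin{theo}\label{three}
Let $H$ be one of the isotropy groups
\[
\SO(2,1)\subset\SO(3,2),\qquad \PSU(2,1)\subset\SO(4,4),\qquad \PSp(2,1)\subset\SO(6,8)
\]
of these symmetric spaces. If the conformal holonomy of $(M,[g])$ is contained in $H$, then $(M,[g])$ is locally conformally flat. In particular, the conformal holonomy is trivial, and $H$ is not a conformal holonomy group.
\end{theo}

The proof has two steps. First, it suffices to show that the Bianchi identity has no non-zero solution with values in the stabiliser of \emph{one} null vector, which may be complex and which we are free to choose. Second, we choose $\diag(1,\omega,\omega^2)$ with $\omega=e^{2\pi i/3}$. Its stabiliser consists of diagonal matrices, and for these the verification takes a few lines.

The conclusions about holonomy in \cite[Theorems 2--4]{ADL} follow at once, on all of $M$. The metrics in those theorems can now be read off from the flat model.

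\begin{cor}\label{metrics}
In Theorem \ref{three}, let $H=\PSU(2,1)$ or $H=\PSp(2,1)$.
\begin{enumerate}[(i)]
\item On an open dense subset of $M$, the class $[g]$ contains an Einstein metric with positive Einstein constant.
\item A holonomy reduction to $H$ canonically determines an open dense subset $M_0\subset M$ and an Einstein metric $g_0$ on $M_0$ with positive Einstein constant. For $H=\PSU(2,1)$, this metric has a canonical nearly para-K\"ahler structure.
\end{enumerate}
\end{cor}

In \cite[Theorems 3 and 4]{ADL} it is also asserted that the canonical metric in (ii) belongs to $[g]$. We do not prove this assertion, because it is false. Remark \ref{correction} shows that $g_0\notin[g]$, and that the flat model has no canonical Einstein metric in its conformal class at all.

Another choice of null vector gives a general result, in the spirit of Simons' holonomy theorem \cite{Si}.

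\begin{theo}\label{general}
Let $E$ be a Euclidean space of dimension $n+2$. Let $K\subset\SO(E)$ be a compact connected group, with Lie algebra $\fk$, that acts irreducibly on $E$ but not transitively on its unit sphere. Suppose that some isometry $(\R^{p+1,q+1})^\C\simeq E^\C$ carries the conformal holonomy algebra of $(M,[g])$ into $\fk^\C$. Then $(M,[g])$ is locally conformally flat.
\end{theo}

This applies to the isotropy group of every irreducible Riemannian symmetric space of rank at least two, and so contains Theorem \ref{three}. It also gives \cite[Theorem 5]{ADL}, without the assumptions that $[g]$ is analytic and that $H$ is the identity component of the stabiliser of a tensor.

\begin{theo}\label{odd}
Let $n$ be odd, and let the conformal holonomy of $(M,[g])$ be contained in a connected Lie subgroup $H\subset\SO(p+1,q+1)$ that acts irreducibly. Then $H=\SO^0(p+1,q+1)$, or $n=5$ and $H=\mathrm{G}_{2(2)}$, or $(M,[g])$ is locally conformally flat.
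\end{theo}

For analytic structures, the proof in \cite{ADL} combines the Fefferman--Graham ambient metric, the extension theorem of Graham and Willse \cite{GW}, and Berger's list. The extension theorem can be replaced by the equality of conformal and ambient holonomy \cite{CGGH}.

The closest earlier work is the recent paper of Hammerl \cite{Ham}. He completes the tractor curvature to a Ricci-flat algebraic curvature tensor with values in the holonomy algebra, deduces a Berger criterion, and classifies all irreducible conformal holonomy algebras. His classification already excludes the groups above in the smooth category, and it goes well beyond our results. What we offer is a simpler proof. It needs no completion of the curvature, no ambient metric, no curved orbits and no list of Berger algebras. Beyond the definition of the tractor connection, Theorems \ref{three} and \ref{general} use only textbook facts. The classical list of groups transitive on spheres enters only to name the two groups in Theorem \ref{odd}.

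Several ingredients are borrowed. The radial frame in Section \ref{sec-one} is a simple case of the comparison map of \cite{CGH}. This frame, and a Zariski density argument like ours, are used in \cite[Section 3 and Lemma 2.4]{Ham}. The observation that a trivial generic stabiliser forces flatness is the idea behind \cite[Theorem 2]{ADL}. Lemma \ref{split} is the classical algebraic step in the de Rham decomposition, cf.\ \cite{Si}. The use of submanifold geometry of orbits in Section \ref{sec-general} is inspired by Olmos' proof of Berger's theorem \cite{Ol}.

\section{Tractor curvature and the Bianchi identity}

\subsection{The tractor connection}
We recall the construction from \cite{BEG}. A metric $g\in[g]$, with Levi-Civita connection $\nabla^g$ and Schouten tensor $P$, identifies the tractor bundle $\T$ with $\R\oplus TM\oplus\R$. The tractor metric is $2\sigma\rho+g(\mu,\mu)$, and it is preserved by the connection
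\[
\nabla_\xi(\sigma,\mu,\rho)=\big(\xi\sigma-g(\xi,\mu),\ \nabla^g_\xi\mu+\rho\,\xi+\sigma P(\xi)^\sharp,\ \xi\rho-P(\xi,\mu)\big).
\]
The curvature $\Omega$ of $\nabla$ consists of the Weyl and Cotton tensors. It vanishes if and only if $(M,[g])$ is locally conformally flat.

The null section $X=(0,0,1)$ satisfies $\nabla_\xi X=(0,\xi,0)$. Hence
\begin{equation}\label{solder}
\xi\mapsto\nabla_\xi X\quad\text{induces an isomorphism}\quad TM\simeq X^\perp/\R X.
\end{equation}
Differentiating again gives $\Omega X=d^\nabla(\nabla X)=0$, and therefore $\Omega\wedge\nabla X=d^\nabla d^\nabla(\nabla X)=0$. That is,
\begin{equation}\label{bianchi}
\Omega(\xi,\eta)X=0,\qquad
\Omega(\xi,\eta)\nabla_\zeta X+\Omega(\eta,\zeta)\nabla_\xi X+\Omega(\zeta,\xi)\nabla_\eta X=0.
\end{equation}

\subsection{Reduction to one null vector}\label{sec-one}
Let $V$ be a fibre of $\T$, extend its metric complex bilinearly to $V^\C$, and let $\fa\subset\so(V^\C)$ be a complex subalgebra. For a null vector $0\neq Z\in V^\C$, let $\cK(\fa,Z)$ be the space of alternating bilinear maps $R:Z^\perp\times Z^\perp\to\fa$ such that
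\[
R(Z,a)=0,\qquad R(a,b)Z=0,\qquad R(a,b)c+R(b,c)a+R(c,a)b=0
\]
for all $a,b,c\in Z^\perp$. This space depends only on the line $[Z]$.

\begin{prop}\label{one}
Suppose that $\fa$ contains the conformal holonomy algebra, and that $\cK(\fa,Z)=0$ for one null vector $0\ne Z\in V^\C$. Then $(M,[g])$ is locally conformally flat.
\end{prop}

\begin{proof}
Let $Q$ be the M\"obius sphere, the manifold of real null lines in $V$. We first show that $\cK(\fa,\cdot)$ vanishes on a dense subset of $Q$. Real null vectors span $V$, so we can choose two of them, $e_+$ and $e_-$, with $\la e_+,e_-\ra=1$ and $\la Z,e_-\ra\neq0$. Put
\[
N(t)=e_++t-\tfrac12\la t,t\ra e_-\qquad\text{for } t\in\{e_+,e_-\}^\perp\simeq\C^n.
\]
For real $t$ this is the stereographic chart, which has dense image in $Q$. For some complex $t_0$ we have $[N(t_0)]=[Z]$. The partial derivatives $\partial_iN$ give a basis of $N^\perp/\C N$. Hence $\cK(\fa,N(t))$ is the solution space of the linear system
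\[
R_{ij}N=0,\qquad R_{ij}\partial_kN+R_{jk}\partial_iN+R_{ki}\partial_jN=0
\]
in the unknowns $R_{ij}=-R_{ji}\in\fa$, whose coefficients are polynomials in $t$. At $t_0$ there is only the zero solution, so some maximal minor is a non-zero polynomial. It is then non-zero on a dense set of real $t$, as required.

Now suppose that $\Omega$ is nowhere zero on a coordinate ball $U$ with centre $x$. By parallel transport we may assume that $V=\T_x$. Trivialise $\T|_U$ by parallel transport along the rays from $x$. Then $X$ becomes a map $U\to V$ whose differential at $x$ is $\nabla X$. By \eqref{solder}, the map $y\mapsto[X_y]\in Q$ is a local diffeomorphism at $x$, so its image contains a non-empty open set. In this trivialisation each $\Omega_y$ takes values in the holonomy algebra, by the Ambrose--Singer theorem. By \eqref{solder} and \eqref{bianchi}, it therefore defines a non-zero element of $\cK(\fa,X_y)$. This contradicts the first paragraph.
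\end{proof}

\subsection{Splitting of curvature tensors}
Let $F$ be a real or complex vector space with a non-degenerate symmetric bilinear form. A \emph{curvature tensor} on $F$ is a linear map $R:\Lambda^2F\to\so(F)$ that satisfies the first Bianchi identity. As usual, this implies $\la R(a,b)c,d\ra=\la R(c,d)a,b\ra$.

\begin{lem}\label{split}
Let $R\neq0$ be a curvature tensor whose values preserve each summand of an orthogonal decomposition $F=F_1\oplus\dots\oplus F_k$. Then some non-zero value $R(a,b)$ vanishes on all summands but one.
\end{lem}

\begin{proof}
If $a$ and $b$ lie in different summands, then $\la R(a,b)c,d\ra=\la R(c,d)a,b\ra=0$ for all $c,d$. So $R(a,b)\neq0$ for some $a,b$ in the same summand. For $c$ in any other summand, $R(a,b)c=-R(b,c)a-R(c,a)b=0$.
\end{proof}

\section{The three isotropy representations}

\subsection{The matrix models}
Let $\K=\R$, $\C$ or $\Q$. For a $3\times3$ matrix $A$ over $\K$, let $A^*$ be its conjugate transpose, and put $A^\dagger=IA^*I$ with $I=\diag(1,1,-1)$. The representations in Theorem \ref{three} are the actions by commutators of
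\[
\h=\{A\in\mathfrak{sl}_3\K\mid A^\dagger=-A\}\qquad\text{on}\qquad\m=\{S\in\mathfrak{sl}_3\K\mid S^\dagger=S\},
\]
with the metric $\la S,S'\ra=\retr(SS')$.

We complexify by taking entries in $\K^\C=\K\otimes_\R\C$, and we extend $*$ and $\retr$ complex linearly. Complex scalars belong to the second factor, so they are central. The matrix $D=\diag(1,1,i)$ satisfies $D^*=D$ and $D^2=I$, and conjugation by $D$ turns $\dagger$ into $*$. We may therefore regard $\h^\C$ and $\m^\C$ as the matrices in $(\mathfrak{sl}_3\K)^\C$ with $A^*=-A$ and $S^*=S$, respectively.

\subsection{Proof of Theorem \ref{three}}
Put
\[
Z=\diag(1,\omega,\omega^2)\in\m^\C,\qquad \omega=e^{2\pi i/3}.
\]
This vector is null, since $1+\omega^2+\omega^4=0$. By Proposition \ref{one}, it suffices to show that every $R\in\cK(\h^\C,Z)$ is zero.

The values of $R$ commute with $Z$. As the diagonal entries of $Z$ are distinct scalars, these values are diagonal matrices. For $\K=\R$ they are also skew symmetric, so $R=0$ and we are done.

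In general, let $F_{ij}\simeq\K^\C$ consist of the elements of $\m^\C$ that vanish outside the positions $(i,j)$ and $(j,i)$. Then
\[
Z^\perp=\C Z\oplus F,\qquad F=F_{12}\oplus F_{13}\oplus F_{23},
\]
and the sums are orthogonal. A diagonal matrix $A=\diag(a_1,a_2,a_3)\in\h^\C$ annihilates the diagonal elements of $\m^\C$, and acts on $F_{ij}$ by $c\mapsto a_ic-ca_j$. So $R$ is a curvature tensor on $F$ whose values preserve the three summands. If $A$ vanishes on $F_{ij}$, then $a_i=a_j$ and this element is central. If $A$ vanishes on two summands, it is thus a central multiple of the identity matrix, and acts as zero. Lemma \ref{split} now gives $R=0$. \qed

\subsection{Proof of Corollary \ref{metrics}}
By Theorem \ref{three}, every non-empty open set contains a ball on which $[g]$ has a representative of constant curvature $1$. The union of a maximal disjoint family of such balls is open and dense. This proves (i).

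A holonomy reduction to $H$ is a parallel $H$-subbundle of the frame bundle of $\T$. One exists on $M$ if the full holonomy group lies in $H$, and in any case on each of the balls above. Since $\nabla$ is flat, the reduction has local parallel sections. In such a frame, $y\mapsto[X_y]$ is a conformal chart with values in the M\"obius sphere $Q$ of $\m$, and two such charts differ locally by an element of $H$. For (ii) it thus suffices to construct $H$-invariant structures on an open dense subset $Q_0\subset Q$.

As $[\h^\C,Z]=F$, the orbit of $[Z]$ under the complexified group is Zariski open in the complex quadric. Let $Q_0$ be its set of real points, which is open and dense in $Q$. Since $Z^3=1$, each line in $Q_0$ has a unique real generator $S$ with $S^3=1$. Let $\fb$ be the centraliser of $S$ in $\h$, and let $\n$ be its orthogonal space for the trace form. Comparison with $Z$ shows that $\h=\fb\oplus\n$ and $\n\simeq T_{[S]}Q$. So the $H$-orbits in $Q_0$ are open, and
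\[
g_0(A,A')=-\retr(AA'),\qquad A,A'\in\n,
\]
defines an $H$-invariant, naturally reductive metric on $Q_0$. Up to scale, this is the metric of \cite{ADL}.

The Ricci tensor of $g_0$ is given by a universal formula in the bracket and the trace form, which commutes with complexification. We may therefore compute it on the compact space $\SU(3)/L$ or $\Sp(3)/L$, where $L$ is the diagonal subgroup. There the three off-diagonal blocks are inequivalent irreducible $L$-modules. They are permuted transitively by signed permutation matrices, which act isometrically. So the metric is Einstein, as is well known \cite{WZ}. The constant is positive, because the sectional curvature of this normal homogeneous metric is non-negative and not identically zero.

For $\K=\C$ we finish as in \cite[Section 4.2]{ADL}. The automorphism $A\mapsto SAS^{-1}$ of $\mathfrak{sl}_3\C$ has order three, and its eigenspaces have dimensions $2,3,3$. They are stable under $\dagger$, because $S^\dagger=S$. They thus induce a $\mathbb{Z}_3$-grading $\h=\fb\oplus\n_+\oplus\n_-$, where $\n_\pm$ are totally null and $[\n_+,\n_-]\subset\fb$. Setting $J=\pm1$ on $\n_\pm$ defines an invariant endomorphism with $J^2=1$ and $J^*g_0=-g_0$. Invariant tensors are parallel for the canonical connection, and the Levi-Civita connection differs from it by $\frac12[\cdot,\cdot]_\n$. Hence, for $A=A_++A_-$,
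\[
(\nabla^{g_0}_AJ)A=\tfrac12[A,JA]_\n=-[A_+,A_-]_\n=0.
\]
This is the nearly para-K\"ahler condition. \qed

\begin{rem}\label{correction}
The conformal class at $[S]$ is represented on $\n$ by $A\mapsto\la[A,S],[A,S]\ra$. At $S=Z$, the ratio of this form to $g_0$ on the block $(i,j)$ is $(\omega^{i-1}-\omega^{j-1})^2$. The three ratios are $-3\omega$, $-3\omega^2$ and $-3$. They are distinct, so $g_0\notin[g]$. The gap in \cite{ADL} is in the last step of the proof of Theorem 7 there. That step uses the existence of some homothety from $\n$ to the tangent space, whereas the particular map $A\mapsto[A,S]$ would have to be one.

No other construction repairs this. Consider the flat model with its tautological reduction to $H$. A canonical Einstein metric in its conformal class, on an open dense subset, would be $H$-invariant. An Einstein metric in the class determines a non-zero parallel tractor \cite{BEG}, which here is a constant vector in $\m$. This vector would be annihilated by $\h$, contradicting irreducibility.
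\end{rem}

\section{Orbits of compact groups and a general non-existence result}\label{sec-general}

\subsection{Proof of Theorem \ref{general}}
Let $u\in E$ be a unit vector. The orbit $Ku$ is closed and is not the whole sphere, so it is not open in the sphere. Hence there is a unit vector $v$ orthogonal to $u$ and to $\fk u$. From $\la[A,B]u,v\ra=0$ we get
\begin{equation}\label{sym}
\la Au,Bv\ra=\la Bu,Av\ra\qquad\text{for all }A,B\in\fk.
\end{equation}
The vector $Z=u+iv$ is null, and $Z^\perp=\C Z\oplus F^\C$ with $F=\{u,v\}^\perp\subset E$. By Proposition \ref{one}, it suffices to derive a contradiction from the existence of $0\neq R\in\cK(\fk^\C,Z)$.

We first make $R$ real, by an argument familiar from Kempf--Ness theory \cite{KN}. If $(A+iB)Z=0$ with $A,B\in\fk$, then $Bv=Au$ and $Av=-Bu$, and \eqref{sym} becomes $|Au|^2=-|Bu|^2$. So $A$ and $B$ lie in
\[
\fb=\{A\in\fk\mid Au=Av=0\}.
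\]
Taking the real or the imaginary part of $R$, we obtain a non-zero curvature tensor on $F$ with values in $\fb$.

Next we decompose $F$. By \eqref{sym}, the formula
\[
\la\Sigma Au,Bu\ra=\la Av,Bu\ra
\]
defines a symmetric operator $\Sigma$ on $\fk u\subset F$. Up to sign, it is the shape operator of $Ku$ in the direction $v$. It commutes with $\fb$, since $\exp\fb$ fixes $u$ and $v$ and normalises $\fk$. So $F$ is the orthogonal sum of the eigenspaces $F_\lambda$ of $\Sigma$ and of $F_\infty=F\cap(\fk u)^\perp$, and $\fb$ preserves each summand. By Lemma \ref{split}, there is an element $0\neq C\in\fb$ that vanishes on $F_\lambda^\perp\subset E$ for some $\lambda\in\R\cup\{\infty\}$.

Put $w=v-\lambda u$ if $\lambda\in\R$, and $w=u$ if $\lambda=\infty$. Then $\fk w\perp F_\lambda$. This is clear for $\lambda=\infty$. Otherwise, for $A\in\fk$ and $a\in F_\lambda$,
\[
\la Aw,a\ra=\la(\Sigma-\lambda)Au,a\ra=0.
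\]
Thus $C$ annihilates $w$ and the tangent space $\fk w$ of the orbit $Kw$. Each $\exp(tC)$ is therefore an isometry of the connected Riemannian manifold $Kw$ that fixes $w$ and has the identity as its differential there. Hence it fixes $Kw$ pointwise. Since $w\neq0$ and $K$ acts irreducibly, $Kw$ spans $E$. So $C=0$, a contradiction. \qed

\subsection{Proof of Theorem \ref{odd}}
Let $\h$ be the Lie algebra of $H$, and let $V=\R^{p+1,q+1}$. As $\h$ acts faithfully and irreducibly, it is reductive, and its commutant is $\R$, $\C$ or $\Q$. The dimension of $V$ is odd, so the commutant is $\R$. Hence $V^\C$ is irreducible, and the centre of $\h$, which consists of skew symmetric scalars, is zero.

A compact real form of the semisimple algebra $\h^\C$ generates a compact connected group $K\subset\SO(V^\C)$. By the conjugacy of maximal compact subgroups, $K$ preserves a positive definite real form $E$ of $V^\C$, on which it acts irreducibly. Suppose that $(M,[g])$ is not locally conformally flat. Then $K$ is transitive on the unit sphere of $E$, by Theorem \ref{general}.

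By Montgomery and Samelson \cite{MS} and Borel \cite{Bo}, the only compact connected subgroups of $\SO(2m+1)$ that are transitive on $S^{2m}$ are $\SO(2m+1)$ itself and, for $m=3$, the group $\mathrm{G}_2$. In the first case $\h=\so(V)$, by dimension. In the second case $n=5$, and $\h$ is a real form of $\mathfrak{g}_2^\C$. The invariant metric on $V$ is unique up to scale and is indefinite, so $\h$ is not compact. It is therefore the split form $\mathfrak{g}_{2(2)}$. \qed

\end{document}
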